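\documentclass[11pt,leqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\fff}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BP}[1]{\mathrm{BP}\langle #1\rangle}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\MU}{\mathrm{MU}}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\THC}{THC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\wt}{wt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

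\title{Topological Hochschild Homology of tmf with Coefficients in Connective $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute $\THH_*(\tmf,\ko)$ and $\THH_*(\tmf,\ku)$ at the prime $2$. This extends the computation of $\THH_*(\tmf,\zz_{(2)})$ by Hyslop and by Bruner--Rognes to coefficients of chromatic height one. We first express the problem through a Koszul complex on two elements of a commutative ring, and show that the grading forces this complex into a normal form. The same argument gives the module $\THH_*(\BP n,\BP 1)$ for every $\EE_3$-$\MU$-algebra form of $\BP n$, every $n\geq1$ and every prime. Finally, we pass from $\ku$ to $\ko$ and solve all of the additive extension problems.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Topological Hochschild homology goes back to B\"okstedt, who computed it for $\fff_p$ and $\zz$, and it is the starting point for trace computations in algebraic $K$-theory. At height one, Angeltveit--Hill--Lawson \cite{AHL} determined $\THH_*(\ell)$ and $\THH_*(\ko)$, building on McClure--Staffeldt \cite{MS}. At height two, the published computations use coefficients. Hyslop \cite[Theorem 1.1]{Hys} proved that $\THH_*(\tmf,\zz_{(2)})$ is the sum of four copies, shifted by $0,9,13,22$, of
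\[\zz_{(2)}\oplus\bigoplus_{k\geq1}\Sigma^{16k-1}\zz_{(2)}/2k.\]
This was also found in the unpublished work of Bruner and Rognes on $\THH(\tmf)$; see \cite{BR} for their project. Angelini-Knoll--Culver--H\"oning \cite{ACH} computed $\THH_*(\BP n,\zz_{(p)})$, assuming at odd primes that a certain error term vanishes. Under the same assumption, Angelini-Knoll--Chaminadour \cite{AC} recently computed $\THH_*(\BP2,\BP1)$. In this paper we raise the coefficients for $\tmf$ from $\zz_{(2)}$ to $\ku$ and $\ko$, and we treat $\BP n$ with coefficients in $\BP1$ for all $n$ and $p$, without that assumption. We do not compute $\THH_*(\tmf)$ itself.

Our main tool is the ring structure on topological Hochschild cohomology. In \S2 we split off an exterior factor by a $K(1)$-local argument. In \S3 we show that the remaining factor is dual to the Koszul complex of two elements in a deformation of a divided power algebra. The deformation turns out to be rigid up to units, so the higher Bockstein differentials and the hidden extensions can all be read from one presentation.

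Several of the ingredients are borrowed. Comparison with the $K(1)$-local answer is the method of \cite{MS}. Cap products with Hochschild cohomology relative to $\MU$, and the passage from $\ku$ to $\ko$ by an $\eta$-Bockstein spectral sequence, come from \cite{AHL}. Descent from $\THH$ relative to $\MU$ was used for $\ku$ by Lee \cite{Lee}, and the use of Wilson spaces to build even base rings is taken from Hahn--Raksit--Wilson \cite{HRW}.

We regard $\ko$ and $\ku$ as $\tmf$-algebras through the $\EE_\infty$-map given by evaluation at the cusp \cite[Theorem 1.2]{LN}. Write $\nu$ for the $2$-adic valuation, and put
\[s(k,j)=\#\{\,r:\ 2\leq r\leq\nu(k)+2,\quad j\leq 2^r,\quad j\neq2^r-1\,\}.\]
The main theorem, proved in \S5, is the following.

\begin{theorem}\label{th1.1}
At the prime $2$, we have
\[\THH_d(\tmf,\ko)\cong\pi_d\ko\oplus\pi_{d-9}\ko\oplus Q_d\oplus Q_{d-9},\]
where the graded group $Q$ is the direct sum of
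\[\begin{cases}
\zz_{(2)}&\text{in degree }4i+1,\text{ for each }i\geq3,\\
\zz/2&\text{in degree }16k+3,\text{ for each }k\geq1,\\
\zz/2^{s(k,j)}&\text{in degree }32k+2-4j,\text{ for each }k\geq1,\ j\geq2,\\
\zz/2^{s(k,j)}&\text{in degree }32k+4+4j,\text{ for each }k\geq1,\ j\geq2.
\end{cases}\]
\end{theorem}

We deduce it from the computation with complex coefficients in \S4, which covers two cases at once.
\begin{itemize}
\item[(a)] $p=2$, $R=\tmf$ and $M=\ku$. We set $n=2$, $w_1=5$ and $w_2=7$.
\item[(b)] $p$ is any prime, $n\geq1$, and $R$ is an $\EE_3$-$\MU$-algebra form of $\BP n$. That is, $R$ is a $p$-local $\EE_3$-$\MU$-algebra for which $\zz_{(p)}[v_1,\dots,v_n]\to R_*$ is an isomorphism. The coefficient ring $M=\BP1$ is an $\EE_1$-$R$-algebra with $M_*=R_*/(v_2,\dots,v_n)$. Such $R$ and $M$ exist by \cite[Theorem A]{HW} and \cite[\S2.1]{ACH}. We set $w_i=p^i$ for $i\leq n$.
\end{itemize}
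In both cases let $w_j=p^j$ for $j>n$, and let $e_j=(w_j-w_n)/(p-1)$ for $j\geq n$. After $p$-completion, $M_*=\zz_p[v]$ with $|v|=2p-2$.

\begin{theorem}\label{th1.2}
In cases (a) and (b), after $p$-completion, there is an isomorphism of $M_*$-modules
\[\THH_*(R,M)\cong\Lambda(\lambda_1,\dots,\lambda_{n-1})\otimes(M_*\oplus F\oplus T),\qquad|\lambda_i|=2w_i-1.\]
The module $F$ has generators $\varphi_j$ of degree $2w_j-1$, for $j\geq n$, and relations
\[p\varphi_{j+1}=v^{e_{j+1}-e_j}\varphi_j.\]
The module $T$ has generators $g_{l,a}$ of degree $2a+2w_n-2$, for $l>n$ and $a$ a positive multiple of $p^l$, and relations
\[v^{e_l}g_{l,a}=0,\qquad pg_{l,a}=g_{l-1,a}+v^{p^l}g_{l+1,\,a-(p-1)p^l}.\]
Here a symbol $g_{l,a}$ with indices outside the stated range means zero.
\end{theorem}

For $n=1$ this is the answer of \cite{AHL}, where modules of this shape first appeared. Case (b) with $n=2$ agrees additively with the main theorem of \cite{AC}. To our knowledge, Theorem \ref{th1.1}, case (a), and case (b) for $n\geq3$ are new, as is the unconditional statement for $n=2$ and $p$ odd.

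\medskip
\noindent\textbf{Notation/Conventions}
\begin{itemize}
\item From now on, spectra and their tensor products are implicitly $p$-completed.
\item We put $m=n+1$. For $j\geq m$ we have $e_j\leq p^j$ and $e_{j+1}=e_j+p^j$.
\item The \emph{homology} of an $M$-module $X$ is $\pi_*(\fff_p\otimes_MX)$. It detects equivalences and connectivity of bounded below modules.
\item $\Lambda$ denotes an exterior algebra, and $\lambda_S=\prod_{i\in S}\lambda_i$.
\item The symbol $\doteq$ means equality up to a unit of $\zz_p$.
\end{itemize}

\section{Hochschild Cohomology and a Splitting}

In this section we split off the classes $\lambda_1,\dots,\lambda_{n-1}$. In case (a) we also allow $M=\ko$.

The multiplication $R\otimes R\to R$ of an $\EE_3$-ring is an $\EE_2$-map, and we may use it to write\footnote{The left and right $R\otimes R$-modules $R$ exhibit $R$ as its own Morita dual. The trace of the identity is their tensor product with the two factors of $R\otimes R$ interchanged, and the braiding on $R$-modules removes the interchange.}
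\begin{align*}
\THH(R,M)&\simeq M\otimes_{R\otimes R}R\simeq M\otimes_{M\otimes R}M,\\
\THC(R,M)&\simeq\End_{M\otimes R}(M)\simeq\Hom_M(\THH(R,M),M).
\end{align*}
The same holds relative to an $\EE_\infty$ base ring. The ring $\THC(R,M)$ acts on $\THH(R,M)$ through the right-hand factor $M$; this is the cap product.

We recall the computation with $\fff_p$ coefficients from \cite[Theorems 5.12 and 6.2]{AR} and \cite[Proposition 2.9 and \S3]{ACH}. Let $\sigma\colon H_*(R;\fff_p)\to\THH_{*+1}(R,\fff_p)$ be the suspension.

\begin{proposition}\label{prop2.1}
We have $\THH_*(R,\fff_p)=\Lambda(\lambda_1,\dots,\lambda_m)\otimes\fff_p[\mu]$, with $|\lambda_i|=2w_i-1$ and $|\mu|=2p^m$. Here $\lambda_i=\sigma t_i$, where the $t_i$ are $\bar\xi_1^8,\bar\xi_2^4,\bar\xi_3^2$ in case (a), and the images of the usual classes $t_i\in\mathrm{BP}_*\mathrm{BP}$ in case (b). The class $\mu$ is $\sigma\bar\tau_m$, or $\sigma\bar\xi_{m+1}$ if $p=2$. Its Bockstein is $\beta\mu\doteq\lambda_m$, and its image in the polynomial ring $\THH_*(\fff_p)$ is nonzero.
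\end{proposition}

As the homotopy of a bar construction, this algebra is a Hopf algebra in which suspensions are primitive. Its primitives of odd degree are therefore spanned by the $\lambda_i$. A check of degrees shows that each $\lambda_i$, and each $\mu^k$, is the only monomial in its degree.

Let $L$ be the completed periodic version of $M$, so that $M=\tau_{\geq0}L$. For $\BP2$ at odd primes, compare the next lemma with \cite[Theorem 4.6]{ACH}.

\begin{lemma}\label{lem2.2}
The classes $\lambda_S$, for $S\subseteq\{1,\dots,n-1\}$, lift to a map of $M$-modules $\bigoplus_S\Sigma^{|\lambda_S|}M\to\THH(R,M)$ which becomes an equivalence after applying $L\otimes_M-$.
\end{lemma}

\begin{proof}
In case (a) we use the unit and the bottom cell of the reduced $\THH$. In case (b) we use products of the classes $\sigma t_i\in\pi_*\THH(\MU)$. Since $\ku\simeq\ko/\eta$ and $\eta$ is nilpotent, the claim for $\ko$ follows from the claim for $\ku$. So assume $M_*=\zz_p[v]$, and let $K=\fff_p[v^{\pm1}]$.

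We will check that $\pi_*(L\otimes R)$ is even, commutative and torsion-free, and that its mod $p$ reduction $C$ is ind-\'etale over a polynomial $K$-algebra on $n-1$ generators. We will also check that $t_1,\dots,t_{n-1}$ give a basis of $\mathfrak a/\mathfrak a^2$, where $\mathfrak a$ is the kernel of the augmentation $C\to K$. Then the K\"unneth spectral sequence
\[\Tor^C(K,K)\Longrightarrow\pi_*(\THH(R,L)/p)\]
has $E^2$-page $\Lambda_K(\sigma t_1,\dots,\sigma t_{n-1})$. Its monomial basis detects our lifts, which proves the lemma.

In case (b), $L$ is Landweber exact. Before completion, $L_*R=L_*\MU\otimes_{\MU_*}R_*$ is therefore flat over $R_*$, and it corepresents strict isomorphisms between the two formal group laws. By Lazard's theorem on isomorphisms of formal groups of height one, $C$ is ind-\'etale over $K[\eta_Rv_2,\dots,\eta_Rv_n]$. The right unit formula \cite[\S4.3]{Rav} gives
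\[\eta_Rv_{i+1}\equiv v_{i+1}+v_1t_i^p-v_1^{p^i}t_i\pmod{p,t_1,\dots,t_{i-1}}.\]
So $t_1,\dots,t_{n-1}$ are related to the basis $\eta_Rv_2,\dots,\eta_Rv_n$ of $\mathfrak a/\mathfrak a^2$ by an invertible triangular matrix.

In case (a), $L\otimes\tmf$ is even, and its $\pi_0$ is Katz's ring of generalized modular functions. This ring is torsion-free and is ind-\'etale over $\fff_2[j^{-1}]$ modulo $2$, and the augmentation is evaluation at the cusp \cite[\S3.2]{LN}. Write $\ku_8\tmf=\zz_2\{v^4,t_1\}$ with $t_1$ in the augmentation ideal. We must show that $t_1\notin\mathfrak a^2$.

The modular form $c_4$ lifts to $\pi_8\tmf$, and $\pi_7\tmf=0$ \cite[\S4.3]{Hop}. Hence $H_8(\tmf;\zz_2)\cong\pi_8(\tmf/\mathbb S)\cong\zz_2$ surjects onto $\pi_7\mathbb S=\zz/16$, and the Hurewicz image of $c_4$ has the form $av^4+16bt_1$. The $q$-expansion of $c_4$ is a unit times $1+240q+\cdots$. So the coefficient of $q$ in the expansion of $t_1$ is odd, whereas elements of $\mathfrak a^2$ have expansions divisible by $q^2$.
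\end{proof}

\begin{definition}\label{def2.3}
A \emph{reduction} is a map $\pi\colon\THH(R,M)\to H'$ of connective $M$-modules which induces on homology the quotient by the ideal $(\lambda_1,\dots,\lambda_{n-1})$.
\end{definition}

\begin{proposition}\label{prop2.4}
Any reduction has a section, and gives an equivalence
\[\THH(R,M)\simeq\bigoplus_{S\subseteq\{1,\dots,n-1\}}\Sigma^{|\lambda_S|}H'.\]
The targets of any two reductions are equivalent. A reduction exists for $(R,M)=(\tmf,\ko)$.
\end{proposition}

\begin{proof}
Write $H=\THH(R,M)$, and let $X$ be the cofiber of the map in Lemma \ref{lem2.2}. Then $X$ is $|\lambda_n|$-connective and $L\otimes_MX=0$. For $i<n$ it follows that
\[[X,\Sigma^{|\lambda_i|+1}M]_M\cong[X,\Sigma^{|\lambda_i|+1}L]_M=0.\]
So the projection onto the summand $\Sigma^{|\lambda_i|}M$ extends over $H$. This extension is a class in $\THC(R,M)$ lifting the dual of $\lambda_i$. Cap product with it is a map $D_i\colon H\to\Sigma^{|\lambda_i|}H$. Since the generators of the homology are primitive, $D_i$ induces $\pm\partial/\partial\lambda_i$.

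The maps $\pi\circ\prod_{i\in S}D_i$ now assemble to a homology isomorphism, and hence to the asserted equivalence. The inclusion of the summand $S=\emptyset$ is a section of $\pi$. Its image in homology is $\Lambda(\lambda_n,\lambda_m)\otimes\fff_p[\mu]$, so its composite with any other reduction is an equivalence.

For $(\tmf,\ko)$, multiplication by $\lambda_1$ followed by $D_1$ is a self-map of $H$. On homology it is an idempotent with kernel $(\lambda_1)$. The map from $H$ to its telescope is a reduction.
\end{proof}

\section{A Koszul Complex for THH}

In this section and the next, $M_*=\zz_p[v]$. We construct a reduction whose target is computed by a Koszul complex. The first step is to choose a base ring.

\begin{lemma}\label{lem3.1}
There is a map $\Bbbk\to W$ of connective $\EE_\infty$-rings of finite type, with $W$ even and $W_0=\zz_p$, such that the following hold.
\begin{enumerate}
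\item $R'=\Bbbk\otimes R$ is an even $\EE_3$-$W$-algebra, $M$ is an $\EE_1$-$R'$-algebra, and $R'_*\to M_*$ is onto.
\item The homotopy of $V=\THH(W/\Bbbk)$ is an exterior $W_*$-algebra on odd classes $\lambda_1,\lambda_2,\dots$, finitely many in each degree. Under the map to $\THH_*(R'/\Bbbk,\fff_p)=\THH_*(R,\fff_p)$, the first $m$ go to the classes of the same name and the others go to zero.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (b) take $\Bbbk=\mathbb S$ and $W=\MU$.

In case (a) take $\Bbbk=\MU$, and use an $\EE_\infty$-orientation $\MU\to\ku$ \cite{Joa}. The ring $R'=\MU\otimes\tmf$ is even by \cite[\S5]{Mat}. The $14$-skeleton of $\tmf$ has only even cells, so $t_1,t_2,t_3$ lift to $R'_*$. Since $\mathrm{gl}_1R'$ has no odd homotopy, the three lifts extend to a map $\Sigma^8\MU\oplus\Sigma^{12}\MU\oplus\Sigma^{14}\MU\to\mathrm{gl}_1R'$. By adjunction we get an $\EE_\infty$-map
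\[W=\MU\otimes\Sigma^\infty_+\Omega^\infty(\Sigma^8\MU\oplus\Sigma^{12}\MU\oplus\Sigma^{14}\MU)\longrightarrow R'.\]
The integral homology of this infinite loop space is polynomial on even generators \cite{Wil}.

In both cases $\pi_*(W\otimes_\Bbbk W)$ is polynomial over the torsion-free ring $W_*$, on even classes $b_i$ in the augmentation ideal. Hence $V_*$ is exterior on the $\sigma b_i$. Their images in $\THH_*(R,\fff_p)$ are odd primitives, so they lie in the span of $\lambda_1,\dots,\lambda_m$. They span it, because $t_1,\dots,t_m$ come from $\pi_*(\fff_p\otimes_\Bbbk W)$. A linear change of generators gives (2).
\end{proof}

Next we realize the quotients of the exterior algebra $V_*$.

\begin{lemma}\label{lem3.2}
There are $V$-modules $X_U$ for $U\subseteq\{1,2,\dots\}$, with $X_\emptyset=W$ and compatible maps $X_{U'}\to X_U$ for $U\subseteq U'$, such that the following hold.
\begin{enumerate}
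\item $\pi_*X_U$ is free over $W_*$ on the classes $\lambda_S\cdot1$, for $S\subseteq U$ finite, where $1\in\pi_0X_U$ lifts $1\in W_0$.
\item For distinct $i,j\notin U$, the module $X_{U\cup\{i,j\}}$ is the total fiber of a commuting square of self-maps $\chi_i,\chi_j$ of $X_U$, where $\chi_i$ has degree $-|\lambda_i|-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $E=\End_V(W)$ is the Hochschild cohomology of $W$ over $W\otimes_\Bbbk W$. So it is an $\EE_2$-ring, and its left modules form a monoidal category. The spectral sequence $\Ext_{V_*}(W_*,W_*)\Rightarrow E_*$ lies in even total degrees. We may therefore choose $\chi_i\in E_*$ detected by the class in $\Ext^1$ dual to $\lambda_i$. Define
\[X_U=\Hom_E\Big(\bigotimes_{i\in U}E/\chi_i,\ W\Big).\]
The factors are taken in increasing order, and an infinite product means the colimit of the finite ones. Then (2) holds by construction.

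For $U=\{i\}$, the choice of $\chi_i$ gives $\pi_*X_U=V_*/(\lambda_j:j\neq i)$. Suppose (1) holds for a finite set $U$, and let $i\notin U$. The map $\chi_i$ kills the generator of the $V_*$-module $\pi_*X_U$ for degree reasons. So there is an exact sequence
\[0\to\Sigma^{|\lambda_i|}\pi_*X_U\to\pi_*X_{U\cup\{i\}}\to\pi_*X_U\to0.\]
Let $y$ generate the left-hand term. Then $\lambda_i\cdot1=q\cdot1+ay$, where $a\in\zz_p$ and $q$ is an odd element of $\Lambda_{W_*}(\lambda_j:j\in U)$. Mapping to $X_{\{i\}}$ shows that $a$ is a unit, and (1) follows for $U\cup\{i\}$. For infinite $U$, the tower defining $X_U$ stabilizes in each degree.
\end{proof}

\begin{proposition}\label{prop3.3}
There is a reduction $\THH(R,M)\to H'$ in which $H'$ is the total fiber of two commuting self-maps of a free $M$-module $Y$, with the following properties.
\begin{enumerate}
\item $Y$ has one generator in degree $2a$ for each multiple $a\geq0$ of $p^m$.
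\item $A=\Hom_{M_*}(\pi_*Y,M_*)$ is a commutative $M_*$-algebra. The two self-maps act on it as multiplication by elements $f$ and $h$, of degrees $-2w_n$ and $-2p^m$.
\item The map $A\to\pi_*\THC(R,\zz_p)$ induced by $\THH(R,M)\to H'\to Y$ is a ring map.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R^e=R'\otimes_WR'$. For a left $R^e$-module $N$, we have
\[M\otimes_{R'\otimes_\Bbbk R'}N\simeq(M\otimes_{W\otimes_\Bbbk W}W)\otimes_{R^e}N.\]
This is a module over $M\otimes_{W\otimes_\Bbbk W}W=M\otimes_WV$, and its base change along $V\to W$ is $M\otimes_{R^e}N$, all naturally in $N$. Taking $N=R'$, we may define
\[Y_U=\THH(R,M)\otimes_VX_U,\qquad\text{so that}\quad Y_\emptyset=\THH(R'/W,M).\]
By naturality, $\mathcal Z=\End_{R^e}(R')$ acts on each $Y_U$, commuting with all maps induced by maps of $V$-modules. The ring $\mathcal Z_*$ is graded commutative, since $\mathcal Z$ is the Hochschild cohomology of $R'$ over $W$.

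We compute the homology of $Y_U$ by the K\"unneth spectral sequence over $V_*$. By Lemma \ref{lem3.2}, $\pi_*X_U=V_*/(\lambda_j-q_j:j\notin U)$, where $q_j$ is an odd element of $\Lambda_{W_*}(\lambda_i:i\in U)$. The $E^2$-page is therefore
\[\Tor^{\Lambda_{\fff_p}(\lambda_j-q_j\,:\,j\notin U)}(\THH_*(R,\fff_p),\fff_p).\]
Put $O=\{i:i>m\}$, and let $U$ be $O\cup\{n,m\}$, $O$ or $\emptyset$. In each case the $q_j$ act as zero, because $\lambda_i$ acts as zero for $i\in O$, and $|\lambda_j|<|\lambda_n|<|\lambda_m|$ for $j<n$. The three $E^2$-pages are
\[\Lambda(\lambda_n,\lambda_m)\otimes\fff_p[\mu],\qquad\fff_p[\mu],\qquad\fff_p[\mu]\otimes\Gamma[\sigma\lambda_i:i\in O],\]
where $\Gamma$ denotes a divided power algebra. The first two lie in $\Tor_0$ and the third is even, so all three collapse.

Set $H'=Y_{O\cup\{n,m\}}$ and $Y=Y_O$. The map $V\to X_{O\cup\{n,m\}}$ given by $1$ induces a reduction, and $H'$ is the total fiber of $\chi_n,\chi_m$ on $Y$. A connective module of finite type with even homology has only even cells, and over an even ring it is then free. This proves (1). It also shows that $Y_\emptyset$ is free over $M$, and that $\THH(R'/W)$ is free over $R'$.

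Consider the $\mathcal Z_*$-linear maps
\[\mathcal Z_*=\pi_*\Hom_{R'}(\THH(R'/W),R')\longrightarrow\pi_*\Hom_M(Y_\emptyset,M)\longrightarrow A.\]
The first is onto because $R'_*\to M_*$ is. The second is onto because $Y\to Y_\emptyset$ is injective on homology, and hence split. So $A$ is a quotient ring of $\mathcal Z_*$. The action of $R'_*$ is through $\mathcal Z_*$, which makes $A$ an $M_*$-algebra. The maps $\chi_n$ and $\chi_m$ are $\mathcal Z_*$-linear, so they act as multiplication by elements of $A$. Finally, the composite $\mathcal Z_*\to A\to\pi_*\THC(R,\zz_p)$ is the ring map given by changing base ring and coefficients, which proves (3).
\end{proof}

The total fiber gives a spectral sequence converging to $\pi_*H'$, whose $E_1$-page is the Koszul complex
\begin{equation}\label{eq3.1}
\pi_*Y\longrightarrow\pi_*Y\oplus\pi_*Y\longrightarrow\pi_*Y.
\end{equation}
We have suppressed even shifts. The outer terms lie in even total degree, so $E_2=E_\infty$. The same holds after tensoring with $\zz_p$ or $L/p$, and after applying $\Hom_M(-,\zz_p)$.

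By Lemma \ref{lem2.2} and Proposition \ref{prop2.4}, $\pi_*(L/p\otimes_MH')$ has rank one over $\fff_p[v^{\pm1}]$. The first term of \eqref{eq3.1} modulo $p$ is $\Hom_{M_*}(A,\fff_p[v])$. Looking at the zero line of the spectral sequence, we conclude that
\begin{equation}\label{eq3.2}
\Hom_{M_*}(A/(f,h),\fff_p[v])\ \text{ has rank at most one over }\fff_p[v].
\end{equation}

We now determine $A$ modulo $v$. For $j\geq m$, let $x_j\in A$ be dual to the generator of $Y$ in degree $2p^j$. If $a=\sum_{j\geq m}a_jp^j$ with $0\leq a_j<p$, write $\gamma_a=\prod x_j^{a_j}$.

\begin{proposition}\label{prop3.4}
The $\gamma_a$ form a $\zz_p$-basis of $A/v$. In this ring $f=0$, $h\doteq px_m$, and $x_{j-1}^p\doteq px_j$ for $j>m$.
\end{proposition}

\begin{proof}
The ring $A/v$ is $\zz_p$ in each degree $-2a\leq0$ with $p^m\mid a$, and is zero otherwise. So $f=0$. The degeneration just noted shows that $A/(v,h)$ injects into $\pi_*\Hom_M(H',\zz_p)$. By Proposition \ref{prop2.4}, the latter is a summand of $\pi_*\THC(R,\zz_p)$.

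Let $a=kp^m$. Since $\mu^k$ spans $\THH_{2a}(R,\fff_p)$, the group $\pi_{-2a}\THC(R,\zz_p)$ is cyclic, generated by any class that is nonzero on $\mu^k$. In these degrees, then, $A/(v,h)$ maps isomorphically onto it. For $k=1$ the group has order $p$, because $\beta\mu\neq0$. Thus $h\doteq px_m$ in $A/v$.

Recall that $\pi_*\THC(\zz_p)=\Gamma_{\zz_p}[x]/(x)$ with $|x|=-2$; compare \cite{FP}. Indeed, $\zz_p$ is an $\EE_2$-Thom spectrum over $\Omega^2(S^3\langle3\rangle)$ \cite[\S5]{AB}. The Thom isomorphism identifies $\THC(\zz_p)$ with the cochain algebra of $\Omega(S^3\langle3\rangle)$, and the Gysin sequence over $\Omega S^3$ gives the formula.

The divided power $x^{(a)}$ generates $\pi_{-2a}\THC(\zz_p)=\zz_p/a$, so it is nonzero on the one-dimensional space $\THH_{2a}(\zz_p,\fff_p)$. By Proposition \ref{prop2.1}, that space is spanned by the image of $\mu^k$. Hence the ring map $\pi_*\THC(\zz_p)\to\pi_*\THC(R,\zz_p)$ takes $x^{(a)}$ to a generator. The relations among divided powers now show that the $\gamma_a$ form a basis of $A/v$, and that $x_{j-1}^p\doteq px_j$ modulo $(v,h)$.

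In particular $x_m^p$ is divisible by $p$ in $A/v$. In degree $-2p^j$, with $j>m$, the ideal $(h)$ of $A/v$ is spanned by $px_m\gamma_{p^j-p^m}$, which is therefore divisible by $p^2$. So $x_{j-1}^p\doteq px_j$ already holds in $A/v$.
\end{proof}

\begin{example}\label{ex3.5}
Tensoring \eqref{eq3.1} with $\zz_p$ and using Propositions \ref{prop2.4} and \ref{prop3.4}, we get
\[\THH_*(R,\zz_p)\cong\Lambda(\lambda_1,\dots,\lambda_n)\otimes\Big(\zz_p\oplus\bigoplus_{k\geq1}\Sigma^{2kp^m-1}\zz_p/pk\Big).\]
In case (a) this recovers \cite[Theorem 1.1]{Hys}. In case (b) it gives \cite[Theorem 3.8]{ACH} for $\EE_3$-$\MU$-algebra forms, without the hypothesis on the error term.
\end{example}

\section{THH with Coefficients in $\ku$ and $\BP1$}

In this section we put the complex \eqref{eq3.1} into normal form and compute its cohomology. Let $P_0=M_*[x_m,x_{m+1},\dots]$ with $|x_j|=-2p^j$, and set $x_{m-1}=0$.

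\begin{proposition}\label{prop4.1}
There are units $\varepsilon_j\in\zz_p$ such that the cohomology of \eqref{eq3.1} is $\Ext^*_{M_*}(B,M_*)$, where
\[B=P_0/(v^{e_m}x_m,r_m,r_{m+1},\dots),\qquad r_j=px_j-x_{j-1}^p-\varepsilon_jv^{p^j}x_{j+1}.\]
\end{proposition}

\begin{proof}
Let $P$ be the degreewise $v$-adic completion of $P_0$. The ring $A$ is degreewise $v$-complete and has no $v$-torsion. By Proposition \ref{prop3.4}, it is the quotient of $P$ by the closed ideal generated by elements $\rho_j$, for $j>m$, satisfying
\begin{equation}\label{eq4.1}
\rho_j\equiv\alpha_jpx_j-\beta_jx_{j-1}^p\pmod v,\qquad\alpha_j,\beta_j\in\zz_p^\times.
\end{equation}
Lift $h$ to $\rho_m\in P$, so that \eqref{eq4.1} also holds for $j=m$. Lift $f$ to an element of the same name. We will replace each $x_j$ in turn by an element congruent to a unit multiple of $x_j$ modulo $v$. Such a replacement is a change of coordinates on $P$, and it preserves the form of \eqref{eq4.1}.

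In any such coordinates we have the following property.
\begin{quote}
$(*)$ For each $i\geq m$, the coefficient of the linear term $x_i$ is nonzero modulo $p$ in at least one of $f,\rho_m,\dots,\rho_{i-1}$.
\end{quote}
Indeed, this coefficient is divisible by $p$ in $\rho_i$, and it vanishes in $\rho_j$ for $j>i$ for degree reasons. If $(*)$ failed, the map $P\to\fff_p[v][\delta]/\delta^2$ sending $x_i$ to $\delta$ and the other variables to zero would factor through $A/(f,h)$. Its two components would contradict \eqref{eq3.2}.

For degree reasons, every monomial of $f$ is divisible by $v^{e_m}$. Write $f=v^{e_m}y$, where $y\equiv ux_m$ modulo $v$ for some $u\in\zz_p$. By $(*)$, $u$ is a unit. We take $y$ as the new $x_m$.

Suppose that $x_m,\dots,x_j$ have been chosen so that the ideal $I_j=(f,\rho_m,\dots,\rho_{j-1})$ is generated by $v^{e_m}x_m$ and the elements
\[\alpha_ipx_i-\beta_ix_{i-1}^p-v^{p^i}x_{i+1},\qquad m\leq i<j.\]
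By induction on $i$, we then have $v^{e_i}x_i\in I_j$ for $m\leq i\leq j$.

Consider a monomial $v^a\prod x_k^{b_k}$ of $\rho_j$ with $a>0$, and let $i$ be the least index with $b_i>0$. Homogeneity says that
\[(p-1)a=\sum_kb_kp^k-p^j.\]
If $i\leq j$, then $p^i$ divides $a$. So $a\geq p^i\geq e_i$, and the monomial is a multiple of $v^{e_i}x_i$. If $i>j$, then $a\geq p^j$. It follows that
\[\rho_j\equiv\alpha_jpx_j-\beta_jx_{j-1}^p-v^{p^j}y\pmod{I_j},\]
where $y$ has degree $-2p^{j+1}$ and involves only $v$ and the $x_i$ with $i>j$. Thus $y\equiv ux_{j+1}$ modulo $v$ for some $u\in\zz_p$. No element of $I_j$ has a linear term in $x_{j+1}$, so $(*)$ shows that $u$ is a unit. We take $y$ as the new $x_{j+1}$, which completes the induction.

After rescaling the $x_j$ by units, we have $f=v^{e_m}x_m$ and $\rho_j\doteq r_j$ modulo $I_j$. The final coordinates define a map $P_0\to P$ which is an isomorphism modulo $v$.

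The sequence $f,r_m,r_{m+1},\dots$ is regular in $P_0$. To see this, take a prime of $M_*[x_m,\dots,x_j]$ containing $f,r_m,\dots,r_{j-1}$. If it omits $v$, it contains $x_m,\dots,x_j$. If it contains $v$ and omits $p$, it contains $x_m,\dots,x_{j-1}$. If it contains $p$ and $v$, it contains $x_m,\dots,x_{j-2}$. In each case its height is at least $j-m+1$, which suffices because the ring is Cohen--Macaulay.

We now have maps of Koszul complexes
\[B\simeq\mathrm{Kos}(f,r_\bullet;P_0)\to\mathrm{Kos}(f,r_\bullet;P)\cong\mathrm{Kos}(f,\rho_\bullet;P)\to\mathrm{Kos}(f,h;A).\]
Their terms have no $v$-torsion, and both arrows are quasi-isomorphisms modulo $v$. For the second arrow, this holds because the $\rho_j$ with $j>m$ form a regular sequence in $P/v$ with quotient $A/v$. Since $M_*$ is bounded below, the graded functor $\mathrm{RHom}_{M_*}(-,M_*)$ kills complexes on whose homology $v$ acts invertibly. So it inverts both arrows. For the same reason it takes $A$, which is the $v$-completion of a free module, to $\pi_*Y$. It therefore takes $\mathrm{Kos}(f,h;A)$ to \eqref{eq3.1}.
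\end{proof}

Write $B=M_*\oplus I$, where $I$ is the ideal generated by the $x_j$. As in the proof above, $v^{e_l}x_l=0$ in $B$ for all $l\geq m$.

\begin{lemma}\label{lem4.2}
The $M_*$-module $I$ has a presentation with generators $z_{l,a}=x_l\gamma_a$, for $l\geq m$ and $a\geq0$ divisible by $p^l$, and relations
\[v^{e_l}z_{l,a}=0,\qquad pz_{l,a}=z_{l-1,\,a+(p-1)p^{l-1}}+\varepsilon_lv^{p^l}z_{l+1,a}.\]
Symbols with indices outside the stated range mean zero.
\end{lemma}

\begin{proof}
Let $I'$ be the module with this presentation. The second relation holds in $I$ because $r_l\gamma_a=0$. Here we use that if $p^{l+1}\nmid a$, then $x_l$ divides $\gamma_a$ and so $v^{p^l}\gamma_a=0$. This gives a map $I'\to I$.

For a monomial $y=\prod x_k^{b_k}$, put $\wt y=\sum b_kp^k$. Define $\kappa(y)$ by the equation $y=p^{\kappa(y)}\gamma_{\wt y}$ in $\zz_p[x_m,\dots]/(x_{j-1}^p-px_j:j>m)$. In $B$ we have $x_l(x_{j-1}^p-px_j)=0$ for $j>l$. So if $y$ involves only indices $\geq l$, then $x_ly=p^{\kappa(y)}z_{l,\wt y}$ in $B$. Thus $I'\to I$ is onto.

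The same formula, $\psi(x_ly)=p^{\kappa(y)}z_{l,\wt y}$, defines an $M_*$-linear map $\psi$ from the augmentation ideal of $P_0$ to $I'$. If $\psi$ descends to $I$, it is a left inverse and we are done. It clearly kills multiples of $v^{e_m}x_m$. Let $y$ be a monomial with least index $l$, where $l=\infty$ if $y=1$, and put $a=\wt y$. We check that $\psi(yr_j)=0$.

If $l>j$, then $\psi(yr_j)$ is $p^{\kappa(y)}$ times the second relation for $z_{j,a}$.

If $l<j$, the first two terms of $\psi(yr_j)$ cancel. The third is a multiple of some $v^{p^j}z_{l,b}$, which is zero.

If $l=j$, the third term again vanishes, and the first two sum to $p^{\kappa(y)}\varepsilon_jv^{p^j}z_{j+1,a}$. Let $p^t$ be the largest power of $p$ dividing $a$. Rewriting $y$ as a multiple of $\gamma_a$ uses each relation $x_i^p=px_{i+1}$ with $j\leq i<t$, so $\kappa(y)\geq t-j$. In $I'$, the element $p\cdot v^{p^{i-1}}z_{i,a}$ is a multiple of $v^{p^i}z_{i+1,a}$. Hence $p^{t-j}v^{p^j}z_{j+1,a}$ is a multiple of $z_{t+1,a}=0$.
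\end{proof}

\begin{theorem}[Theorem \ref{th1.2}]\label{th4.3}
We have $\pi_*H'\cong M_*\oplus F\oplus T$. Consequently,
\[\THH_*(R,M)\cong\Lambda(\lambda_1,\dots,\lambda_{n-1})\otimes(M_*\oplus F\oplus T).\]
\end{theorem}

\begin{proof}
Let $J\subseteq I$ be generated by the $z_{l,a}$ with $a>0$. In Lemma \ref{lem4.2}, the relations $v^{e_l}z_{l,0}=0$ with $l>m$ follow from the others, and we discard them. Modulo the generators of $J$, the remaining relations with $a=0$ are
\[v^{e_m}z_{m,0}\qquad\text{and}\qquad pz_{l,0}-\varepsilon_lv^{p^l}z_{l+1,0}\quad(l\geq m).\]
These are linearly independent. So $J$ is presented by the relations with $a>0$, and the torsion module $I/J$ has a free resolution of length one. Transposing that resolution and rescaling generators gives $\Ext^1(I/J,M_*)\cong F$, where we grade by total degree. The other $\Ext$ groups of $I/J$ vanish.

Attach to $(l,a)$, with $a>0$, the interval $[a,a+p^l)$. Under inclusion, these intervals form a disjoint union of finite trees. A relation links $(l,a)$ only to its last child, and to its parent if it is a first child. Thus $J$ is a direct sum of modules of finite length, and $\Ext^s(J,M_*)=0$ for $s\neq2$.

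Let $G_0$ and $G_1$ be free on symbols $z_{l,a}$ and $z'_{l,a}$ with $a>0$, where $|z'_{l,a}|=-2a-2w_n$. Define $\Delta\colon G_1\to G_0$ and $\Phi_i\colon G_i\to G_i$ by
\begin{align*}
\Delta z'_{l,a}&=v^{e_l}z_{l,a},\\
\Phi_0z_{l,a}&=pz_{l,a}-z_{l-1,\,a+(p-1)p^{l-1}}-\varepsilon_lv^{p^l}z_{l+1,a},\\
\Phi_1z'_{l,a}&=pz'_{l,a}-v^{p^{l-1}}z'_{l-1,\,a+(p-1)p^{l-1}}-\varepsilon_lz'_{l+1,a}.
\end{align*}
Then $\Phi_0\Delta=\Delta\Phi_1$, and $\Delta$ is injective. On each tree, $\det\Phi_0$ has degree zero. It can therefore be computed at $v=0$, where it is a power of $p$. So $\Phi_0$ is rationally surjective on the cokernel of $\Delta$. On each tree this cokernel is a finite free $\zz_p$-module, so $\Phi_0$ is injective on it. The total complex $G_1\to G_0\oplus G_1\to G_0$ is thus a free resolution of $J$.

Transposing, we find that $\Ext^2(J,M_*)$ is generated by the duals $g_{l,a}$ of the $z'_{l,a}$, in total degree $2a+2w_n-2$. The relations are
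\[v^{e_l}g_{l,a}=0,\qquad pg_{l,a}=\varepsilon_{l-1}g_{l-1,a}+v^{p^l}g_{l+1,\,a-(p-1)p^l}.\]
Each edge of a tree occurs in at most one relation, so we can remove the units by rescaling generators. This gives $T$.

By Proposition \ref{prop4.1}, the three lines of the spectral sequence for $\pi_*H'$ are $M_*$, $F$ and $T$. The odd homotopy is $F$. The even homotopy is an extension of the free module $M_*$ by $T$, which splits. The last assertion follows from Proposition \ref{prop2.4}.
\end{proof}

\section{The THH of $\tmf$ with Coefficients in $\ko$}

We now specialize to case (a), where $e_l=2^l-7$ and $|g_{l,a}|=2a+12$ for $l\geq3$. Choose a reduction of $\THH(\tmf,\ko)$. The unit and augmentation split its target as $\ko\oplus N$. By Proposition \ref{prop2.4} and Theorem \ref{th4.3},
\begin{equation}\label{eq5.1}
\THH(\tmf,\ko)\simeq(\ko\oplus N)\oplus\Sigma^9(\ko\oplus N),\qquad K_*:=\pi_*(\ku\otimes_\ko N)\cong F\oplus T.
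\end{equation}
Here $F$ is the odd part of $K_*$ and $T$ is the even part. Write $N_d=\pi_dN$. The equivalence $\ku\simeq\ko/\eta$ gives an exact couple
\[\cdots\to N_{d-1}\xrightarrow{\eta}N_d\xrightarrow{c}K_d\xrightarrow{\partial}N_{d-2}\xrightarrow{\eta}\cdots.\]
Put $\theta=c\partial$, and choose the sign of $\partial$ so that $\partial v=2$ in $\pi_0\ko$. Then
\begin{equation}\label{eq5.2}
\partial(v\cdot cx)=2x,\qquad\theta(vy)=2y-v\theta(y).
\end{equation}
These are identities between $\ko$-linear self-maps of $\ko$ and of $\ku$, and such maps are detected on $\pi_0$ and $\pi_2$. In particular $\theta$ commutes with $v^2$.

The associated $\eta$-Bockstein spectral sequence has $E^1=K_*$ and $d^1=\theta$. The differential $d^r$ lowers degree by $r+1$, and it commutes with $v^4$, which comes from $\pi_8\ko$. The group of $r$-boundaries is $B^r=c(\ker\eta^r)\subseteq K_*$. Since $\eta^3=0$, we have $E^4=0$ and $B^3=\im c$, and
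\begin{equation}\label{eq5.3}
\eta N_d/\eta^2N_{d-1}\cong B^3_d/B^1_d,\qquad\eta^2N_d\cong B^3_d/B^2_d.
\end{equation}

We first show that the module structure of $T$ determines $\theta$. Call the elements $v^ig_{l,a}$ with $0\leq i\leq2^l-8$ the \emph{monomials} of $T$.

\begin{lemma}\label{lem5.1}
Every element of $T$ is uniquely a sum of distinct monomials. Moreover,
\[\theta(v^ig_{l,a})=\begin{cases}v^{i+2^l-1}g_{l+1,\,a-2^l}&\text{if $i$ is even},\\ v^{i-1}g_{l-1,a}&\text{if $i$ is odd}.\end{cases}\]
\end{lemma}

\begin{proof}
In each degree, $T$ is presented over $\zz_2$ by finitely many monomials, with one relation for each. That relation writes twice the monomial in terms of monomials for which $(a,l)$ is lexicographically smaller. So the presentation matrix is triangular with $2$ on the diagonal, which gives the first claim.

Next we show that $v^{e_l}$ is injective on $T$ in degree $|g_{l,a}|-2$. A monomial $v^ig_{l',a'}$ in this degree has $i=a-a'-1$, so $a'<a<a'+2^{l'}$. This forces $l'>l$ and $a+2^l\leq a'+2^{l'}$, and hence $i+e_l\leq2^{l'}-8$. So $v^{e_l}$ takes the monomials in this degree to distinct monomials.

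Since $e_l$ is odd, \eqref{eq5.2} gives
\[0=\theta(v^{e_l}g_{l,a})=2v^{e_l-1}g_{l,a}-v^{e_l}\theta g_{l,a}=v^{e_l}\big(v^{2^l-1}g_{l+1,\,a-2^l}-\theta g_{l,a}\big).\]
This proves the formula for $i=0$, and the other cases follow from \eqref{eq5.2}.
\end{proof}

\begin{lemma}\label{lem5.2}
The page $E^2$ is an $\fff_2$-vector space with the following basis, indexed by degree. Here $D=2^{j+1}$ runs over the powers of $2$ with $j\geq3$.
\begin{enumerate}
\item The generators $\mathsf a_d$ of $F_d$, for $d=D+1,D+5,\dots,2D-7$.
\item The classes $\mathsf b_d=v^{2i}g_{j,2^j}$, for $d=D+12,D+16,\dots,2D-4$.
\item The classes $\mathsf m_{16k+2}=v^{2^{l-1}-5}g_{l,a}$ and $\mathsf m_{16k+6}=v^{2^{l-1}-3}g_{l,a}$, for $l\geq4$ and $16k=2a+2^l$. Each positive integer $k$ that is not a power of $2$ occurs exactly once.
\end{enumerate}
The subgroup $\theta T$ is spanned by the monomials $v^ig_{l,a}$ with $i$ even and $\nu(a)>l$, and those with $i$ odd and $i\geq2^{l-1}-1$.
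\end{lemma}

\begin{proof}
The module $F$ is $\zz_2$ in each odd degree $\geq13$. The generators are $\varphi_2$ and the $v^i\varphi_j$ with $j\geq3$ and $0\leq i<2^j$, and we have $2^{j-2}\varphi_j=v^{e_j}\varphi_2$. For degree reasons $\theta\varphi_2=0$. By \eqref{eq5.2}, $\theta$ is zero on $F_d$ for $d\equiv1\pmod4$, and satisfies $v\theta=2$ on $F_d$ for $d\equiv3\pmod4$. In the latter case $\theta$ is injective. It is onto $F_{d-2}$ if $d=D-1$, and otherwise its image has index $2$. This gives (1).

On $T$, Lemma \ref{lem5.1} shows that $\theta$ sends each monomial to a monomial or to zero, and that no monomial is hit twice. So the homology has as a basis the monomials that are killed and not hit. The monomials that are hit are those listed in the statement. For $i$ even, $\theta(v^ig_{l,a})\neq0$ exactly when $\nu(a)=l$ and $a\neq2^l$. For $i$ odd, it is nonzero exactly when $i\leq2^{l-1}-7$. What remains is (2) and (3).
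\end{proof}

\begin{proposition}\label{prop5.3}
The nonzero differentials after $d^1$ are
\[d^2\mathsf b_d=\mathsf a_{d-3},\qquad d^3\mathsf a_{D+5}=\mathsf a_{D+1},\qquad d^3\mathsf m_{16k+6}=\mathsf m_{16k+2}.\]
\end{proposition}

\begin{proof}
Fix $D$. No $\mathsf b_d$ is hit by $d^2$, since $E^2$ vanishes in degrees $3$ modulo $4$. Also $E^2$ vanishes in degrees $D+8$ and $2D$. As $E^4=0$, the $\mathsf b_d$ with $D<d<2D$ that survive to $E^3$ must cancel one another in pairs under $d^3$. So equally many survive with $d\equiv4$ and with $d\equiv0\pmod8$.

These two families have $D/8-1$ and $D/8-2$ members. Each family consists of the successive $v^4$-multiples of its lowest member, and so does the corresponding family of classes $\mathsf a_{d-3}$. Hence each family either survives entirely or supports $d^2$ entirely. The two sizes differ, so nothing survives.

The other possible values of $d^2$ lie in zero groups. Thus $E^3$ consists of the pairs $\mathsf a_{D+1},\mathsf a_{D+5}$ and $\mathsf m_{16k+2},\mathsf m_{16k+6}$, and $E^4=0$ forces the stated $d^3$.
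\end{proof}

\begin{theorem}[Theorem \ref{th1.1}]\label{th5.4}
We have $N_*\cong Q\otimes\zz_2$. Consequently, $2$-locally,
\[\THH_d(\tmf,\ko)\cong\pi_d\ko\oplus\pi_{d-9}\ko\oplus Q_d\oplus Q_{d-9}.\]
\end{theorem}

\begin{proof}
The $2$-local groups are finitely generated, so they are determined by their completions. By \eqref{eq5.1}, it suffices to prove the first assertion. From \eqref{eq5.3} and Proposition \ref{prop5.3} we get, for even $d$,
\begin{equation}\label{eq5.4}
\eta N_d\cong\begin{cases}\zz/2&\text{if }d=16k+2\text{ with }k\geq1,\\0&\text{otherwise.}\end{cases}
\end{equation}
We also see that the even part of $\im c$ is spanned by $\theta T$ and the classes $\mathsf m_{16k+2}$.

\emph{Odd degrees.} We use the exact sequence $0\to\eta N_{d-1}\to N_d\to(\im c)_d\to0$ and the inclusions $\im\theta\subseteq\im c\subseteq\ker\theta$. If $d\equiv1\pmod4$ and $d\geq13$, then $N_d$ is a subgroup of finite index in $F_d=\zz_2$. In the other odd degrees $\ker\theta=0$, so $N_d=\eta N_{d-1}$ is given by \eqref{eq5.4}. This agrees with $Q$.

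In even degrees we use instead the exact sequence
\[0\to T_{d+2}/\im c\xrightarrow{\ \partial\ }N_d\to\eta N_d\to0.\]
The left-hand group is presented by the monomials outside $\im c$, with their relations. Indeed, by the lists above, the relation attached to a monomial in $\im c$ involves only monomials in $\im c$.

\emph{Degrees $d\equiv0\pmod4$.} Here $N_d\cong T_{d+2}/\im c$. The generators are the $v^ig_{l,a}$ with $l\geq4$, $i$ odd, $i\leq2^{l-1}-3$ and $i\neq2^{l-1}-5$. The relations become
\[2v^ig_{l,a}=v^ig_{l-1,a}.\]
Write $a=16k$, $i=2j-3$ and $l=r+2$, so that $j\geq2$ and $d=32k+4+4j$. The conditions on $l$ become $2\leq r\leq\nu(k)+2$, $j\leq2^r$ and $j\neq2^r-1$. The values of $r$ satisfying them are consecutive. So each pair $(k,j)$ contributes a cyclic summand of order $2^{s(k,j)}$.

\emph{Degrees $d\equiv2\pmod4$.} The generators of $T_{d+2}/\im c$ are the $v^ig_{l,a}$ with $i$ even and $\nu(a)=l$. The relations become
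\[2v^ig_{l,a}=v^{i+2^l}g_{l+1,\,a-2^l},\]
and they preserve $a+2^l$. Write $a+2^l=16k$, $d=32k+2-4j$ and $l=r+1$, so that $i=2^l-4-2j$. The conditions become $2\leq r\leq\nu(k)+2$ and $2\leq j\leq2^r-2$. So each pair $(k,j)$ contributes a cyclic summand $C_{k,j}$, generated by its monomial with least $l$. Its order is $2^{s(k,j)}$, except that it is half as large when $j=2^r$ for some $r$ with $2\leq r\leq\nu(k)+2$.

An exceptional pair $(k,2^r)$ has $d=16k'+2$, where $k'=2k-2^{r-2}$. Each $k'\geq1$ arises from exactly one such pair, the one with $r=\nu(k')+2$. These are exactly the degrees in which \eqref{eq5.4} is nonzero. It remains to find $x\in N_d$ such that $\eta x\neq0$ and $2x$ generates $\partial C_{k,2^r}$. Adjoining such an $x$ doubles the order of that summand and leaves the others unchanged.

If $k'$ is a power of $2$, then $T_{d+2}=0$, because $T$ lies in the ranges $[D+12,2D-4]$. Any $x$ with $\eta x\neq0$ will do.

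Otherwise choose $x$ with $cx=\mathsf m_d=v^{2^{l-1}-5}g_{l,a}$, where now $l=r+2$ and $a=16k-2^l$. Then $\eta x\neq0$, since $cx\notin\im\theta$. By \eqref{eq5.2},
\[2x=\partial(v^{2^{l-1}-4}g_{l,a}).\]
If $r<\nu(k)+2$, this monomial is the generator of $C_{k,2^r}$. If $r=\nu(k)+2$, then $\nu(a)>l$ and the monomial lies in $\im\theta$. In that case $2x=0$, and $C_{k,2^r}=0$ as well.
\end{proof}

\begin{example}\label{ex5.5}
Through degree $60$, the group $Q_d$ is $\zz_{(2)}$ for $d=13,17,\dots,57$. It is $\zz/2$ for $d=18,19,26,34,35,42,44,46,51,52,54$, it is $\zz/4$ for $d=50,58$, and it is zero otherwise.
\end{example}

\begin{remark}\label{rem5.6}
By \eqref{eq5.3}, $\eta^2$ is nonzero on $Q_d$ exactly when $d=16k+1$ with $k$ a power of $2$, or $d=16k+2$ with $k\geq3$ not a power of $2$. In contrast, $\eta^2$ annihilates the reduced part of $\THH_*(\ko)$ \cite{AHL}.
\end{remark}

\end{document}
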